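\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Isom}{\mathrm{Isom}}

\title[Non-spin hyperbolic 4-manifolds]{Non-spin hyperbolic 4-manifolds in every arithmetic commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every arithmetic hyperbolic four-manifold, cusped or closed, is commensurable with an orientable one that has no spin structure, and that this fails without arithmeticity. More generally, in dimension at least four, every arithmetic hyperbolic orbifold of simplest type has a finite manifold cover into which its second cohomology injects.
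\end{abstract}

\maketitle

\section*{Introduction}

By theorems of Deligne and Sullivan \cite{DS,Su}, every commensurability class of hyperbolic manifolds contains a spin manifold. We ask here which classes contain an orientable manifold that is \emph{not} spin. Hyperbolic manifolds and orbifolds are complete and of finite volume, unless the context says otherwise. The question makes sense in dimension $n \geq 4$, since orientable manifolds of lower dimension are spin.

The first non-spin examples are due to Long and Reid \cite{LR} (cusped, $n \geq 5$) and to Martelli, Riolo and Slavich \cite{MRS} (closed, $n \geq 4$). Reid and Sell \cite{RS} then found examples, not even spin$^c$, in every cusped arithmetic class with $n \geq 6$. Closed examples in infinitely many classes were given by Chen \cite{C} for $n \geq 5$, and by Bustamante, Reyes and Riolo \cite{BRR} for $n \geq 4$. The cusped four-dimensional case was settled by Riolo and Rizzi \cite{RR}. Their manifold contains a closed oriented surface of self-intersection one, and is commensurable with $\matH^4/\mathrm{PO}(1,4;\matZ)$. To our knowledge, no other cusped class in dimension four has been treated. There are infinitely many arithmetic ones, and we treat them all:

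\begin{thm} \label{thm:main}
Every arithmetic hyperbolic $4$-manifold, cusped or closed, is commensurable with an oriented hyperbolic $4$-manifold $M$ containing a closed oriented surface $S$ with $S \cdot S = 1$. In particular, $M$ has no spin structure.
\end{thm}

Each of these classes contains an \emph{orbifold} that fails to be spin because of its torsion. The difficulty is to remove the torsion without losing the obstruction. We show that this can be done for all cohomology classes of degree two at once:

\begin{thm} \label{thm:H2}
Let $n \geq 4$ and let $\Lambda < \Isom(\matH^n)$ be an arithmetic lattice of simplest type. There is a torsion-free subgroup $\Gamma < \Lambda$ of finite index such that, for $i \leq 2$ and every abelian group $A$, the map $H_i(\Gamma;A) \to H_i(\Lambda;A)$ is surjective and the map $H^i(\Lambda;A) \to H^i(\Gamma;A)$ is injective.
\end{thm}

An arithmetic lattice is automatically of simplest type if it is non-uniform or if $n$ is even (see \cite{KRS}). Theorem \ref{thm:H2} tells exactly which of these orbifolds have a non-spin manifold cover:

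\begin{cor} \label{cor}
Let $n \geq 4$ and let $\Lambda < \SO^+(n,1)$ be an arithmetic lattice of simplest type. Then $\matH^n/\Lambda$ is finitely covered by a non-spin manifold if and only if $\Lambda$ does not lift to $\Spin^+(n,1)$. Every commensurability class of simplest type contains a lattice that does not lift.
\end{cor}

Lattices that do not lift exist also for $n = 2,3$, so the bound $n \geq 4$ in Theorem \ref{thm:H2} is sharp. One might hope that every commensurability class with $n \geq 4$ contains an orientable non-spin manifold. This is false, and in particular arithmeticity cannot be dropped from Theorem \ref{thm:main}:

\begin{thm} \label{thm:nonarith}
For every $n \geq 4$ there is a cusped hyperbolic $n$-manifold such that all the orientable hyperbolic manifolds commensurable with it are spin.
\end{thm}

We do not address the arithmetic classes that are not of simplest type, which are closed and odd-dimensional. Moreover, our manifolds are not explicit, unlike those of \cite{MRS,RR}.

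As in \cite{MRS,RR}, the relevant $2$-cycles are piecewise geodesic, but we need no right-angled polytope. We take a presentation complex of $\Lambda$ and replace each triangle with a large totally geodesic surface with three corners. This is in the spirit of the hyperbolisation of Charney and Davis \cite{CD}, also used in \cite{BRR}, and of Sun's immersed $2$-complexes in $3$-manifolds \cite{Sun}. We then pass to a finite cover by the profinite method of McReynolds \cite{Mc} and Kolpakov, Reid and Slavich \cite{KRS}. The manifolds of Theorem \ref{thm:nonarith} are hybrids in the sense of Gromov and Piatetski-Shapiro \cite{GPS}.

Section \ref{sec:summary} outlines the argument, and Section \ref{sec:triangle} provides the surface that replaces a triangle. Theorems \ref{thm:main} and \ref{thm:H2} and Corollary \ref{cor} are proved in Section \ref{sec:constr}, and Theorem \ref{thm:nonarith} in Section \ref{sec:hybrid}.

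\section{Summary} \label{sec:summary}

Let $k \subset \matR$ be a totally real number field. Let $V$ be a quadratic space over $k$ that has signature $(n,1)$ over $\matR$ and is positive definite at the other real places. We model $\matH^n$ on a sheet of the hyperboloid $\langle x,x \rangle = -1$ in $V \otimes_k \matR$. A lattice $\Lambda$ is \emph{of simplest type} if, for some such $V$, it is commensurable with the group $\Or^+(L)$ of the isometries of $\matH^n$ that preserve an $\mathcal O_k$-lattice $L \subset V$.

We start with a finite simplicial $2$-complex $K$ with $\pi_1(K) = \Lambda$. We map it to the orbifold so that each triangle lies in a closed totally geodesic surface. Since $n \geq 4$, the lift of this map to $\matH^n$ can be made locally injective. We then replace $K$ with a complex $Z/\Phi$ that has the same local shapes and carries all the homology of $K$, but whose singularities are very far apart. Its components give torsion-free convex cocompact subgroups of $\Lambda$. A free product $\Delta$ of these has torsion-free profinite completion, and is therefore contained in a torsion-free subgroup $\Gamma$ of finite index.

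A subgroup is \emph{separable} if it is an intersection of finite-index subgroups. We use the following results.

\begin{enumerate}
\item[(S1)] Geometrically finite subgroups of an arithmetic lattice of simplest type are separable (Bergeron, Haglund and Wise \cite{BHW}; see also \cite[Theorem 6.2]{KRS}).
\item[(S2)] Finitely generated subgroups of surface groups are separable \cite{Sc}.
\item[(S3)] Let $J$ be a separable subgroup of a torsion-free discrete group $G < \Isom(\matH^n)$. Every compact subset of $\matH^n/J$ embeds in $\matH^n/G'$ for some finite-index subgroup $G' < G$ containing $J$ \cite{Sc}.
\end{enumerate}

\section{The triangle} \label{sec:triangle}

Let $G < \Isom^+(\matH^2)$ be a torsion-free cocompact lattice. Let $\sigma \subset \matH^2$ be a compact geodesic triangle with consecutive sides $e_1,e_2,e_3$, oriented so that $\sigma$ lies to their left. Indices are taken modulo $3$. Suppose that the line $\ell_i$ containing $e_i$ is the axis of an element $t_i \in G$, which we take to translate in the direction of $e_i$.

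For a large integer $m$, put $a_i = t_i^m$. The oriented circle $c_i = \ell_i/\langle a_i \rangle$ is the union of $e_i$ and of a complementary arc $I_i$. Let $\sigma^*$ be the space obtained by gluing each $c_i$ to $\sigma$ along $e_i$. A \emph{side} of a surface with piecewise geodesic boundary is a maximal geodesic contained in the boundary.

\begin{prop} \label{prop:X}
Let $r > 0$. For every sufficiently large $m$ there are
\begin{itemize}
\item a finite-index subgroup $G' < G$ containing $a_1,a_2,a_3$, such that $\sigma^*$ embeds in $\Sigma = \matH^2/G'$,
\item a compact, possibly disconnected, hyperbolic surface $X$ with piecewise geodesic boundary, and a local isometry $\pi \colon X \to \Sigma$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The boundary of $X$ consists of a curve with three corners, whose sides are mapped isometrically onto $I_1,I_2,I_3$, and of six closed geodesics $c_i'$ and $c_i''$, which cover $c_i$ with degree $1$ and $2$ respectively. The surface $X$ lies to the right of $I_i$ and $c_i'$, and to the left of $c_i''$. At each corner it occupies the sector opposite to $\sigma$.
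\item As $2$-chains, $\pi(X) = \sigma + 5\,\Sigma$.
\item Every component of $X$ has positive genus.
\item In the universal cover of a component of $X$, two distinct sides at distance less than $r$ share a corner.
\end{enumerate}
\end{prop}

\begin{proof}
We first work in a Schottky cover, and then close up the ends.

\smallskip
\emph{The Schottky cover.}
Let $\omega_i^-$ and $\omega_i^+ = a_i(\omega_i^-)$ be the lines perpendicular to $\ell_i$ that are symmetric about the midpoint of $e_i$. We call them \emph{walls}. As $m \to \infty$, the six walls converge to the six distinct endpoints of $\ell_1,\ell_2,\ell_3$. So for large $m$ they are pairwise ultraparallel and bound a region $D \supset \sigma$, which is a fundamental domain for the free group $F = \langle a_1,a_2,a_3 \rangle$. We may also assume that
\begin{equation} \label{eq:far}
d(\ell_i, \omega_j^\pm) > r \quad \text{for } i \neq j.
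\end{equation}
Let $P_i^+$ and $P_i^-$ be the closed half-planes to the left and to the right of $\ell_i$. Each contains half of $\omega_i^+$ and half of $\omega_i^-$. Moreover,
\begin{equation} \label{eq:walls}
\omega_{i+1}^+,\ \omega_{i-1}^- \subset P_i^+, \qquad \omega_{i+1}^-,\ \omega_{i-1}^+ \subset P_i^-.
\end{equation}
The lines $\ell_i$ cut $D$ into $\sigma$, three regions opposite to its corners, and three regions adjacent to its sides. By \eqref{eq:walls}, in $\matH^2/F$ the three corner regions are glued cyclically into an open annulus $E_0$, and the three side regions into an open annulus $E_1$. Thus $\sigma^*$ embeds in $\matH^2/F$ with complement $E_0 \sqcup E_1$.

\smallskip
\emph{Three surfaces.}
Consider three families, each made of three disjoint \emph{tiles} indexed by $i$:
$$D \cap P_i^- \cap P_{i+1}^-, \qquad D \cap P_i^+, \qquad D \cap P_i^-.$$
By \eqref{eq:walls}, the tiles of the first family contain the right half of each wall once. Those of the second family contain each whole wall once and, in addition, each left half-wall once. The same holds for the third family with right half-walls. Within each family, use the $a_i$ to glue whole walls to whole walls and half-walls to half-walls. We get three connected oriented surfaces $Y^0$, $Y^+$, $Y^-$, with local isometries to $\matH^2/F$ that are coverings over $E_0$ and $E_1$.

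The surface $Y^0$ is $E_0$ together with the boundary curve $I_1 \cup I_2 \cup I_3$. The boundary of $Y^\pm$ consists of one copy of each $c_i$. The degrees over $(E_0,E_1)$ are $(1,2)$ for $Y^+$ and $(2,1)$ for $Y^-$, so $Y^\pm$ has $h \in \{2,3\}$ ends. It is made of three discs with six gluings, so its genus $g$ satisfies
$$2 - 2g - (3+h) = \chi(Y^\pm) = -3.$$
Hence $g = 0$ and $h = 2$. In particular, the two double covers of annuli just mentioned are connected.

Since $Y^+$ is a sphere with five holes, it has a double cover $Y^{++}$ that is non-trivial exactly around four of them: the three boundary circles and the end over $E_0$. Put $Y = Y^0 \sqcup Y^- \sqcup Y^{++}$. The components of the preimages of $E_0$ and $E_1$ have the following degrees:
$$\begin{array}{c|ccc}
 & Y^0 & Y^- & Y^{++} \\ \hline
E_0 & 1 & 2 & 2 \\
E_1 & \text{none} & 1 & 2,\ 2
\end{array}$$
So over each annulus $Y$ is a $5$-sheeted covering with monodromy conjugate to $\tau = (1\,2)(3\,4)$. Over the interior of $\sigma$ it has $6$ sheets, all in $Y^{++}$. Its boundary is as described in (1).

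\smallskip
\emph{Closing up.}
Truncate the two ends of $\matH^2/F$ to get a compact surface $N$ that contains the $r$-neighbourhood of $\sigma^*$. It has two boundary circles and $\chi(N) = -2$. By (S2) and (S3), $N$ embeds in a closed surface $\Sigma = \matH^2/G'$ with $F < G' < G$. As $F$ is separable of infinite index, we may assume that $\Sigma$ has genus at least $3$.

Let $N'$ be the closure of $\Sigma \setminus N$. If $N'$ is connected, it has positive genus because $\chi(N') \leq -2$. Otherwise it has two components with one boundary circle each, and these have positive genus because $N$ is $\pi_1$-injective. In both cases, $N'$ has a $5$-sheeted covering with monodromy $\tau$ around each boundary circle. In the first case this holds because $\tau^2 = 1$, and in the second because $\tau = [(1\,2),(1\,3)(2\,4)]$ is a commutator. We define $X$ by gluing this covering to the part of $Y$ that lies over $N$. Then (1) and (2) hold. Each component of $X$ contains a finite cover of a component of $N'$, which gives (3).

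A path of length less than $r$ that starts on $\partial X$ stays over $N$. So it suffices to prove (4) for $Y^0$ and $Y^\pm$. Take such a path in the universal cover of one of them, and develop it so that its first tile lies in $D$ and its initial side lies in $\ell_i$. By \eqref{eq:far}, it crosses no $\langle a_i \rangle$-translate of a wall $\omega_j^\pm$ with $j \neq i$. Hence it changes tile only through half-walls of index $i$. The only sides met by the tiles reached in this way are the initial one and, in the case of $Y^0$, its two neighbours.
\end{proof}

\section{The construction} \label{sec:constr}

In this section $n \geq 4$, and $\Lambda$ and $V$ are as in Section \ref{sec:summary}. We build in turn the complexes $K$ and $Z$, the group $\Delta$ and the manifold $M$. At the end we turn to spin structures.

\subsection{The complex $K$}

Let $K$ be a finite connected simplicial $2$-complex with $\pi_1(K) = \Lambda$, and let $\tilde K$ be its universal cover. After adding collapsible triangles and subdividing, we may assume that $K$ is a union of triangles, two of which meet exactly in a vertex.

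A point of $\matH^n$ is \emph{rational} if it is a real multiple of a vector of $V$. Every $\lambda \in \Lambda$ is a real multiple of a $k$-linear automorphism of $V$, and so preserves rationality. Indeed, $\lambda$ normalises a finite-index subgroup of $\Lambda \cap \Or^+(L)$. The $k$-span of this subgroup is $\mathrm{End}_k(V)$ by Borel density, and the Skolem--Noether theorem applies.

\begin{lemma} \label{lem:generic}
There is a $\Lambda$-equivariant map $f$ from the vertices of $\tilde K$ to the rational points of $\matH^n$ such that:
\begin{enumerate}
\item[(a)] if two triangles meet, the images of the vertices of their union are linearly independent;
\item[(b)] the images of the vertices of each triangle span an anisotropic subspace of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We must choose a timelike vector of $V$ for one lift of each vertex of $K$, subject to finitely many conditions. Since $K$ is simplicial, the vertices in (a) lie in distinct orbits. There are at most $5 \leq \dim V$ of them. So (a) is a non-empty Zariski-open condition. If $k \neq \matQ$ then $V$ is anisotropic, and we are done.

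Let $k = \matQ$. For every prime $p$, the space $V \otimes \matQ_p$ contains an anisotropic ternary subspace. To see this, pick a non-degenerate $5$-dimensional subspace $V'$, and scale an anisotropic ternary form $T$ so that $\det T \cdot \det V' \neq -1$ modulo squares. There are binary forms $B$ of determinant $\det T \cdot \det V'$ with either Hasse invariant, and one of them satisfies $T \perp B \cong V'$ \cite[Chapter IV, \S 2.3]{Se1}.

Now assign distinct primes to the triangles of $K$. For a triangle with prime $p$, spanning an anisotropic ternary subspace of $V \otimes \matQ_p$ is a non-empty $p$-adically open condition. By weak approximation, these conditions can all be met by timelike rational vectors that satisfy (a).
\end{proof}

Extend $f$ equivariantly to $\tilde K$, sending each simplex homeomorphically onto a geodesic simplex. Fix a torsion-free normal subgroup $\Gamma_0 \lhd \Lambda$ of finite index, and put
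$$\Phi = \Lambda/\Gamma_0, \qquad K_0 = \tilde K/\Gamma_0, \qquad M_0 = \matH^n/\Gamma_0.$$
The finite group $\Phi$ permutes the simplices of $K_0$ freely, and $f$ induces a $\Phi$-equivariant map $K_0 \to M_0$.

Let $\eta$ be an edge or a triangle of $\tilde K$, and let $U_\eta \subset V$ be the subspace spanned by the images of its vertices. Let $G_\eta$ be the group of the orientation-preserving elements of $\Gamma_0$ that act trivially on $U_\eta^\perp$. By (b) and the Godement compactness criterion, $G_\eta$ acts cocompactly on the line or plane containing $f(\eta)$. For an edge $e$, the group $G_e = \langle t_e \rangle$ is infinite cyclic, and is contained in $G_\sigma$ for every triangle $\sigma \supset e$. So Proposition \ref{prop:X} applies to $G_\sigma$, $f(\sigma)$ and the three elements $t_e^{\pm1}$.

\subsection{The complex $Z$}

Let $r$ be a constant, depending only on $f$, that will be fixed in the proof of Proposition \ref{prop:qi}. Apply Proposition \ref{prop:X} to a lift of one triangle in each $\Phi$-orbit of $K_0$, always with the same large $m$, and translate the results by $\Phi$. For each edge $e$ of $K_0$ we get a closed geodesic $c_e = e \cup I_e \to M_0$. For each triangle $\sigma$ of $K_0$ we get totally geodesic immersions $X_\sigma \to \Sigma_\sigma \to M_0$.

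Let $K^*$ be obtained from $K_0$ by attaching the arcs $I_e$, and then each surface $\Sigma_\sigma$ along $\sigma^*$.

Let $\Theta$ be the graph that consists of the vertices of $K_0$, the arcs $I_e$ and, for each $e$, two isolated circles $c_e'$ and $c_e''$ covering $c_e$ with degree $1$ and $2$. Attach each $X_\sigma$ to $\Theta$ along its boundary, $\Phi$-equivariantly and as prescribed by Proposition \ref{prop:X}(1). Finally, add a disjoint copy $\Sigma_\sigma'$ of each $\Sigma_\sigma$. We call $Z$ the resulting complex. There are equivariant maps
$$Z \xrightarrow{\ \pi\ } K^* \longrightarrow M_0,$$
and $\Phi$ acts freely on $Z$ and $K^*$.

The Borel construction $(M_0 \times E\Phi)/\Phi$ is a classifying space $B\Lambda$. So we obtain maps $Z/\Phi \to K^*/\Phi \to B\Lambda$, and the second restricts to the classifying map of $K = K_0/\Phi$. For a component $Z'$ of $Z/\Phi$, let $\rho \colon \pi_1(Z') \to \Lambda$ be the induced homomorphism. The map $Z \to M_0$ lifts to a $\rho$-equivariant \emph{developing map} from the universal cover of $Z'$ to $\matH^n$.

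\begin{prop} \label{prop:hom}
For $i \leq 2$ and every abelian group $A$, the map $H_i(Z/\Phi;A) \to H_i(\Lambda;A)$ is surjective and the map $H^i(\Lambda;A) \to H^i(Z/\Phi;A)$ is injective.
\end{prop}

\begin{proof}
Orient $c_e$, $I_e$, $c_e'$ and $c_e''$ so that $c_e = e + I_e$ and the coverings preserve orientation. Orient $\Sigma_\sigma$, $\Sigma'_\sigma$ and $X_\sigma$ like $\sigma$. To the vertices, edges and triangles of $K_0$ we associate the following chains of $Z$:
$$s(v) = v, \qquad s(e) = c_e'' - c_e' - I_e, \qquad s(\sigma) = X_\sigma - 5\,\Sigma_\sigma'.$$
We have $\partial s(e) = -\partial I_e = s(\partial e)$, and $\partial s(\sigma) = s(\partial \sigma)$ by Proposition \ref{prop:X}(1). So $s$ is a $\Phi$-equivariant chain map. Moreover $\pi s(e) = c_e - I_e = e$, and $\pi s(\sigma) = \sigma$ by Proposition \ref{prop:X}(2).

Therefore, up to subdivision, the inclusion $C_*(K) \to C_*(K^*/\Phi)$ factors through $C_*(Z/\Phi)$. It is thus enough to know the statement for $K$ in place of $Z/\Phi$. That holds because $B\Lambda$ is obtained from $K$ by attaching cells of dimension at least $3$.
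\end{proof}

\begin{prop} \label{prop:qi}
For a suitable $r$ and every component $Z'$ of $Z/\Phi$, the homomorphism $\rho$ is injective, and its image is torsion-free and convex cocompact.
\end{prop}

\begin{proof}
Give $Z$ its piecewise hyperbolic length metric. We show that the developing map is a quasi-isometric embedding.

\smallskip
\emph{Cones.}
A small neighbourhood of a point $y \in Z$ develops onto a neighbourhood of the apex in a geodesic cone $C_y \subset \matH^n$. If $y \notin \Theta$, the cone is a plane. If $y \in \Theta$ is not a vertex, the cone consists of the half-planes determined by the triangles around an edge of $f(\tilde K)$, or of all the opposite half-planes. If $y$ is a vertex, it is the opposite of the tangent cone of $f(\tilde K)$ at a vertex. By Lemma \ref{lem:generic}(a), in every case the link of $y$ is embedded in the unit sphere at the apex, as a finite graph with geodesic edges. Up to isometry there are finitely many cones, and they depend only on $f$.

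Take two points of a link at angle $\theta$, and let $\theta'$ be the minimum of $\pi$ and their distance within the link. There is a constant $\kappa \geq 1$, depending only on $f$, such that $\sin(\theta'/2) \leq \kappa \sin(\theta/2)$. Two points in these directions, at distances $u$ and $v$ from the apex, are at distance $d$ in $\matH^n$, where
$$\sinh^2(d/2) = \sinh^2((u-v)/2) + \sinh u \, \sinh v \, \sin^2(\theta/2).$$
They are joined in the cone by a path that stays within distance $\max(u,v)$ of the apex, and whose length $d'$ is given by the same formula with $\theta'$. Thus $\sinh(d'/2) \leq \kappa \sinh(d/2) \leq \sinh(\kappa d/2)$, that is,
\begin{equation} \label{eq:bilip}
d' \leq \kappa d.
\end{equation}

The local-to-global principle for quasi-geodesics \cite[Chapitre 3]{CDP} gives a constant $R = R(\kappa)$ with the following property. If every subpath of length $l \leq R$ of a path in $\matH^n$ has endpoints at distance at least $l/\kappa$, then the path is a quasi-geodesic, with constants depending only on $\kappa$. Choose $b \geq 0$ such that $e^b \sin\theta \geq 1$ for all angles $\theta$ of the triangles $f(\sigma)$. We set
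$$r = 8R + b.$$

\emph{Charts.}
Say that $y$ has a \emph{chart of radius $t$} if the identification above extends along rays to a length-preserving local homeomorphism from the open $t$-ball about the apex of $C_y$ to $Z$. Every path of length less than $t$ starting at $y$ then lifts to this ball, and the lift is its development.

The universal covers of the components of $X_\sigma$ are convex regions of $\matH^2$, whose boundary components are infinite lines or infinite broken lines. A point of a side at distance at least $t+b$ from a corner is at distance at least $t$ from the other side at that corner, since $\sinh(t+b)\sin\theta \geq \sinh t$. So, by Proposition \ref{prop:X}(4), $y$ has a chart of radius $t \leq r$ in each of these cases:
\begin{itemize}
\item $y$ is at distance at least $t$ from $\Theta$;
\item $y \in \Theta$ is at distance at least $t+b$ from the vertices;
\item $y$ is a vertex.
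\end{itemize}

Let $\alpha$ be a path in $Z$ of length at most $R$, starting at $x$. We claim that it lifts to a chart. If $d(x,\Theta) \geq 2R$, use the chart of radius $2R$ at $x$. Otherwise, take $y \in \Theta$ with $d(x,y) < 2R$. If $y$ is at distance at least $4R+b$ from the vertices, use the chart of radius $4R$ at $y$. If not, there is a vertex within distance $6R+b$ of $x$, and we use its chart of radius $r$.

\smallskip
\emph{Conclusion.}
The domain of a chart is contractible. So, by \eqref{eq:bilip}, $\alpha$ is homotopic relative to its endpoints to a path of length at most $\kappa d$, where $d$ is the distance between the endpoints of its development. We apply this to the short subpaths of a shortest path in the universal cover of $Z'$. By the choice of $R$, shortest paths develop to uniform quasi-geodesics. Hence the developing map is a quasi-isometric embedding, and $\rho$ has finite kernel and convex cocompact image.

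Finally, $Z'$ is either a closed hyperbolic surface, or is obtained from a graph by attaching surfaces other than discs along embedded circles. In the second case $\pi_1(Z')$ is the fundamental group of a graph of free groups with infinite cyclic edge groups. In both cases it has cohomological dimension at most $2$. So it is torsion-free, and the kernel of $\rho$ is trivial.
\end{proof}

\subsection{The group $\Delta$}

We use Klein's combination theorem in the following form. Let $J_1$ and $J_2$ be torsion-free convex cocompact groups with fundamental polyhedra $D_1$ and $D_2$, whose complements have disjoint closures in $\matH^n \cup \partial\matH^n$. Then $J_1$ and $J_2$ generate their free product, which is convex cocompact with fundamental polyhedron $D_1 \cap D_2$.

\begin{lemma} \label{lem:Delta}
There is a convex cocompact subgroup $\Delta < \Lambda$ which is the free product of two closed orientable surface groups and of $\Lambda$-conjugates of the groups $\rho(\pi_1(Z'))$, one for each component $Z'$ of $Z/\Phi$. Moreover, $\matH^n/\Delta$ contains two closed orientable totally geodesic surfaces with trivial normal bundles that meet in exactly one point.
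\end{lemma}

\begin{proof}
Take two triangles $\sigma_1,\sigma_2$ of $\tilde K$ that meet exactly in a vertex. By Lemma \ref{lem:generic}(a), their planes meet in one point $o$ and have disjoint circles at infinity. Choose finite-index subgroups of $G_{\sigma_1}$ and $G_{\sigma_2}$ whose non-trivial elements move $o$ very far. The complement of the Dirichlet polyhedron at $o$ of each subgroup then lies in a small neighbourhood of the corresponding circle, away from the other plane. So the combination theorem applies, and the quotient by the free product contains two surfaces as required. Their normal bundles are trivial because $G_\sigma$ acts trivially on $U_\sigma^\perp$.

We add the other factors one at a time. Let $J_1$ be the group built so far, and $J_2$ the next factor. Both are convex cocompact of cohomological dimension at most $2$, so they have non-empty domains of discontinuity. Hence $D_i$ contains a half-space $B_i$ whose closure misses the closure of the complement of $D_i$. We take $B_1$ disjoint from the lifts of the two surfaces. Some loxodromic element of $\Lambda$ has its attracting and repelling fixed points in the interiors of the ideal boundaries of $B_1$ and $B_2$ respectively. A high power $g$ of it maps the complement of $B_2$ into $B_1$. The combination theorem now applies to $J_1$ and $gJ_2g^{-1}$, and does not affect the two surfaces.
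\end{proof}

\begin{lemma} \label{lem:profinite}
The profinite completion $\hat\Delta$ is torsion-free.
\end{lemma}

\begin{proof}
Suppose that $t \in \hat\Delta$ has prime order $p$. There are an open subgroup $U \ni t$ and a continuous homomorphism $x \colon U \to \matF_p$ with $x(t) \neq 0$. The group $U$ is the profinite completion of $\Delta' = U \cap \Delta$.

Now $\Delta'$ is the fundamental group of a finite cover $Z''$ of a wedge of two closed surfaces and of the components of $Z/\Phi$. By Proposition \ref{prop:X}(3), the complement of a graph in $Z''$ is a disjoint union of open orientable surfaces of positive genus. The compactly supported fundamental classes of these surfaces span $H^2(Z'';\matF_p)$. Each of them is pulled back from a torus, by the map that collapses everything outside one handle. Since $H^2(\Delta';\matF_p)$ injects in $H^2(Z'';\matF_p)$, the Bockstein of $x$ can be written as
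$$\beta x = \sum_j u_j \smile v_j \in H^2(\Delta';\matF_p),$$
where $u_j$ and $v_j$ are reductions of homomorphisms $\Delta' \to \matZ$.

In degree two, the cohomology of a profinite completion injects in that of the group \cite[Chapter I, \S 2.6]{Se2}. So the same equality holds in $H^2(U;\matF_p)$. The classes $u_j$ and $v_j$ lift to homomorphisms $U \to \matZ_p$, hence vanish on $t$. Thus $\beta x$ restricts to zero on $\langle t \rangle \cong \matZ/p\matZ$. This contradicts $x(t) \neq 0$.
\end{proof}

\subsection{The manifold $M$}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
By (S1), all finite-index subgroups of $\Delta$ are separable in $\Lambda$. So the closure of $\Delta$ in $\hat\Lambda$ is isomorphic to $\hat\Delta$. The lattice $\Lambda$ has finitely many conjugacy classes of non-trivial elements of finite order. The union of their conjugacy classes in $\hat\Lambda$ is compact, and misses $\hat\Delta$ by Lemma \ref{lem:profinite}. Since $\hat\Delta$ is the intersection of the open subgroups that contain it, one of these subgroups also misses this compact set. Its intersection $\Gamma$ with $\Lambda$ is torsion-free, has finite index, and contains $\Delta$.

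Each group $\rho(\pi_1(Z'))$ is conjugate into $\Gamma$. So the map $Z/\Phi \to B\Lambda$ lifts to $B\Gamma$, and Proposition \ref{prop:hom} concludes the proof.
\end{proof}

We put $M = \matH^n/\Gamma$. Any smaller finite-index subgroup containing $\Delta$ works as well as $\Gamma$. So by (S3) we may assume that the union of the two surfaces of Lemma \ref{lem:Delta} embeds in $M$.

When $\Lambda < \SO^+(n,1)$, let $w \in H^2(\Lambda;\matZ/2\matZ)$ be the class of the central extension induced by $\Spin^+(n,1) \to \SO^+(n,1)$. It vanishes exactly when $\Lambda$ lifts, and it restricts to the second Stiefel--Whitney class of every manifold cover.

\begin{proof}[Proof of Corollary \ref{cor}]
If $w = 0$, every manifold cover is spin. If $w \neq 0$, then $w_2(M) \neq 0$ by Theorem \ref{thm:H2}.

Given $V$, choose an orthogonal basis $v_0,\ldots,v_n$ with $v_0$ timelike. Let $L$ be its $\mathcal O_k$-span, and $\Lambda = \SO^+(L)$. This group contains the involution that changes the signs of $v_1,v_2$ and the one that changes the signs of $v_2,v_3$. These commute. Their lifts are multiples of $v_1v_2$ and $v_2v_3$ in the Clifford algebra, and so anticommute. Hence $w$ is non-zero on the class of $H_2(\Lambda;\matZ)$ given by the resulting homomorphism $\matZ^2 \to \Lambda$.
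\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n = 4$, and take in the given commensurability class the lattice $\Lambda$ of the previous proof. Since $H_2(M;\matZ) \to H_2(\Lambda;\matZ)$ is onto, $w_2(M)$ is non-zero on some $x \in H_2(M;\matZ)$. This means that $x \cdot x$ is odd.

The two surfaces of Lemma \ref{lem:Delta} meet transversely. They give classes $y,z$ with $y \cdot y = z \cdot z = 0$ and $y \cdot z = 1$. The class $x' = x - (x \cdot z)y - (x \cdot y)z$ is orthogonal to both, and still has odd square. So $x' + y + jz$ has square $x' \cdot x' + 2j = 1$ for a suitable $j \in \matZ$. Like every class in $H_2(M;\matZ)$, it is represented by an embedded closed oriented surface $S$.
\end{proof}

\section{The non-arithmetic example} \label{sec:hybrid}

We now prove Theorem \ref{thm:nonarith}. We build a spin manifold that is covered by every orientable manifold commensurable with it.

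\subsection{The arithmetic manifolds}

Let $L$ be the $\matZ$-lattice with basis $v_0,\ldots,v_n$ and products
$$\langle v_i,v_i \rangle = 1, \qquad \langle v_i,v_j \rangle = -c_{ij} \quad (i<j).$$
Here the $c_{ij}$ are distinct positive integers, with $c_{01} \equiv 3$ and all the others $\equiv 0$ modulo $65$. We add to all of them the same large multiple of $65$. Then the signature is $(n,1)$, as it is for the matrix with $0$ on the diagonal and $-1$ elsewhere. The determinant is $\equiv -8$ modulo $65$, so it is a non-square unit modulo both $5$ and $13$.

Write $L = L_i \perp \matZ v_i$. For $d \in \{5,13\}$, put $L_i^d = L_i \perp \matZ u$ with $\langle u,u \rangle = d$. We say that $L$ has \emph{type} $1$ and that $L_i^d$ has \emph{type} $d$.

Lattices of different types are not similar over $\matQ$. Indeed, over $\matQ_d$ a multiple of a unimodular form has one of its two residue forms equal to zero in the Witt group of $\matF_d$. This applies to the lattices of type other than $d$. The residue forms of $L_i^d$ are instead $\langle 1 \rangle$ and $L_i/dL_i$. The latter is not hyperbolic, because its determinant is not a square while $-1$ is. So arithmetic groups of different types are incommensurable \cite[2.6]{GPS}.

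Let $p$ be a large prime. For each of the lattices $E = L, L_i, L_i^d$, let $\Gamma(E)$ be the group of the elements of $\Or^+(E)$ that are congruent to $1$ modulo $p$. It is torsion-free and orientation-preserving. Let $M(E)$ be the corresponding manifold, and $Y_i = M(L_i)$.

We use congruences to embed hypersurfaces, as in \cite{BT,GPS}. For $\gamma \in \Gamma(L)$, the integer $\langle \gamma v_i,v_j \rangle$ is non-zero modulo $p$. So the $\Gamma(L)$-translates of the hyperplanes $v_i^\perp$ are pairwise disjoint or equal. Moreover, $\gamma v_i = \pm v_j$ forces $i = j$ and $\gamma \in \Gamma(L_i)$. Hence $Y_0,\ldots,Y_n$ are disjoint, embedded, two-sided hypersurfaces of $M(L)$. Likewise $Y_i$ is an embedded two-sided hypersurface of $M(L_i^d)$, because $\langle \gamma u,u \rangle$ is a non-zero multiple of $d$ for $\gamma \in \Gamma(L_i^d)$.

\begin{lemma} \label{lem:spin}
The manifolds $M(L)$ and $M(L_i^d)$ have spin structures that agree near $Y_i$, under the identification given by $v_i \mapsto u/\sqrt d$.
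\end{lemma}

\begin{proof}
The elements of $\SO(E \otimes \matZ_p)$ congruent to $1$ modulo $p$ form a pro-$p$ group. As $p$ is odd, its spinor norm is trivial, and it lifts isomorphically to a unique pro-$p$ subgroup of $\Spin(E \otimes \matQ_p)$. Fix an embedding of the real algebraic numbers in $\overline{\matQ}_p$. The two lifts of $\gamma \in \Gamma(E)$ to $\Spin^+(E \otimes \matR)$ have algebraic coordinates, and exactly one of them is sent into that pro-$p$ subgroup. This choice defines a lift of the group $\Gamma(E)$. By uniqueness, the lifts of $\Gamma(L)$ and $\Gamma(L_i^d)$ both restrict to that of $\Gamma(L_i)$.
\end{proof}

\subsection{The piece $W$}

The vector $v_0 + \ldots + v_n$ has negative product with every $v_i$, so it is timelike. We choose the sheet $\matH^n$ that contains a positive multiple $o$ of it. Let $T$ be the closure of the component containing $o$ of the complement of all the $\Gamma(L)$-translates of the hyperplanes $v_i^\perp$.

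For large $p$, every $v_i^\perp$ lies in $\partial T$, with outward unit normal $v_i$. Indeed, the perpendicular from $o$ to $v_i^\perp$ consists of multiples of vectors $o + sv_i$ with $s \geq 0$, so it misses $v_j^\perp$ for $j \neq i$. Only finitely many unit vectors of $L$ have a hyperplane that meets these perpendiculars, and for large $p$ they are distinct modulo $p$. Since $\gamma v_j \equiv v_j$, no other translate meets the perpendiculars.

The outward unit normal of a boundary hyperplane of $T$ lies in $\varepsilon\, \Gamma(L) v_i$ for a unique index $i$ and a unique $\varepsilon = \pm$, which we call its \emph{sign}. Let $W$ be the quotient of $T$ by its stabiliser $\Gamma_T$ in $\Gamma(L)$. It is a component of $M(L)$ cut along $Y_0,\ldots,Y_n$. Each component of $\partial W$ is a copy of some $Y_i$, and has a sign.

\begin{lemma} \label{lem:rigid}
For large $p$, every isometry $g$ of $\matH^n$ that preserves $T$ and the signs of its boundary hyperplanes belongs to $\Gamma_T$.
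\end{lemma}

\begin{proof}
For each $i$ there is an index $i'$ with $gv_i \in \Gamma(L)v_{i'}$. So $g$ preserves $L$, and $\langle v_{i'},v_{j'} \rangle \equiv \langle v_i,v_j \rangle$ modulo $p$. The numbers $1$ and $-c_{ij}$ are distinct modulo $p$. Hence $\{i',j'\} = \{i,j\}$ for all $i \neq j$, which forces $i' = i$. Therefore $g \equiv 1$ modulo $p$.
\end{proof}

\subsection{The hybrid manifold}

The double $W \cup \overline W$ has an orientation and a spin structure that extend those of $W$. For each component $Y \cong Y_i$ of $\partial W$, take a copy of $M(L_i^d)$, with $d = 5$ if the sign of $Y$ is positive and $d = 13$ otherwise. Cut this copy and the double along $Y$, and reglue them crosswise. Let $M = \matH^n/\Gamma$ be the component of the result that contains $W$.

As in \cite{GPS} and \cite[Section 3]{GL}, $M$ is a complete hyperbolic manifold of finite volume. It is oriented and spin by Lemma \ref{lem:spin}. It is also cusped: $M(L_i^d)$ is cusped by Meyer's theorem and, if $Y_i$ separates it, the reflection in $u^\perp$ exchanges the two halves.

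The pieces of $M$ lift to a tiling of $\matH^n$, and each tile has a type. We may assume that $T$ is a tile, with $\Gamma_T < \Gamma$. The tiles of type $1$ are pairwise disjoint, and the sign of a boundary hyperplane of $T$ is determined by the type of the adjacent tile.

We need a lemma of Gelander and Levit \cite[Lemma 3.5]{GL}. Let $n \geq 4$, and take two finite-volume pieces with finite-volume totally geodesic boundary, cut from incommensurable arithmetic hyperbolic $n$-manifolds. If finite covers of the two pieces are embedded in a complete hyperbolic $n$-manifold, then their interiors are disjoint.

\begin{proof}[Proof of Theorem \ref{thm:nonarith}]
Let $\delta$ be an orientation-preserving isometry that commensurates $\Gamma$. Apply the quoted lemma in $\matH^n/(\Gamma \cap \delta\Gamma\delta^{-1})$. It shows that a tile and the $\delta$-image of a tile of different type have disjoint interiors. So $\delta$ preserves the union of the tiles of each type. In particular, $\delta(T)$ is a tile of type $1$, and covers $W$ or $\overline W$.

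In both cases there is an isometry $j$ that sends $\delta(T)$ to $T$ and respects the types of the adjacent tiles. In the first case we take $j \in \Gamma$. In the second we take a lift of the mirror identification $\overline W \to W$, which reverses orientation. By Lemma \ref{lem:rigid}, $j\delta \in \Gamma_T$. Hence $j$ preserves orientation, we are in the first case, and $\delta \in \Gamma$.

The fundamental group of an orientable manifold commensurable with $M$ is conjugate to a group of such isometries $\delta$. So this manifold covers $M$, and is spin.
\end{proof}

\end{document}
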